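\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\bZ}{\bar Z}
\newcommand{\tE}{\tilde E}
\newcommand{\bH}{\bar H}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\stmt}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\smallskip{\sl Proof.}\ }
\newcommand{\eop}{\ $\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf A SHORT PROOF THAT FREE $\C_+$-ACTIONS ON $\C^3$\\ ARE TRANSLATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. {\small We give a short proof of Kaliman's theorem: a free
$\C_+$-action on a smooth factorial affine threefold $X$ with
$H_2(X)=H_3(X)=0$ and with smooth quotient $S$ is a translation on
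$X\simeq S\times\C$. The proof rests on one computation of residues and
needs only the weaker hypothesis $H^3(X,\Z)=0$, which is also necessary.}

\sect{1. Introduction.}
An algebraic action of the additive group $\C_+$ is called free if it has
no fixed points. On $\C^2$ all such actions are translations by a theorem
of Rentschler [Re], whereas on $\C^4$ Winkelmann [Wi] found one that is
not. Kaliman [Ka04] settled the case of $\C^3$, as part of a theorem on
smooth factorial affine threefolds $X$ with $H_2(X)=H_3(X)=0$. His result
was later extended in several directions [KaSa], [DaKa], [Ka18], but the
original proof is the only one we know. It combines a case analysis in
the homology sequences of two pairs with the theory of affine
modifications from [Ka02].

Like Kaliman, we study the quotient morphism $\pi:X\to S=X/\!/\C_+$ over a
curve $\G\subset S$ along which it degenerates. The components of the
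fibers over $\G$ are parametrized by a curve $Z$, which comes with a
morphism $\theta$ to the normalization of $\G$. Our main observation
(Lemma 3.1) is that if $H^3(X)=0$, then every class in $H^1(Z)$ is a
residue of a class coming from the base, and is therefore generically a
pull-back under $\theta$. It follows quickly that $Z\simeq\C$ and that
$\theta$ is a polynomial of degree at least 2 (Proposition 3.2). For a
free action with smooth $S$, however, $\pi$ is a submersion and $\theta$
has no critical points (Proposition 4.1). So $\G$ does not exist.

Lemma 3.1 replaces the separate homological arguments for the three parts
of [Ka04, Prop.~3.2]. Affine modifications, their decomposition into
monoidal transformations, and the other results of [Ka02] are not needed.
We recover both parts of the main theorem [Ka04, Th.~5.4] in Theorem 5.1,
and in particular the following.

\stmt{Theorem 1 {\rm (Kaliman)}.} {\em For any free algebraic
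$\C_+$-action on $\C^3$ there are polynomial coordinates in which it is
given by $\lambda\cdot(x,y,t)=(x,y,t+\lambda)$.}

\medskip
{\em Sources.} No result of [Ka04] is used, but several of its ideas are:
the morphism $\theta$, the comparison of $X$ and $S$ through Thom
isomorphisms, the use of surface germs finite over $S$, and the final
contradiction from a ramification point. Lemma 2.1 is a version of [Ka04,
Prop.~5.3], phrased in terms of minimal local slices (cf.\ [BEE], [DaKa]).
Lemma 3.1 is a topological analogue of the residue sequence of Artin and
Mumford [ArMu]. For $\C^3$, the surjectivity of $\pi$, which we reprove
along the way, is due to Bonnet [Bo], and the fact that $\pi$ is a
submersion for a free action also follows from Daigle's Jacobian formula
[Da].

\sect{2. Construction of $\theta$.}
Throughout, $X$ is a smooth affine threefold with a nontrivial
$\C_+$-action, and the ring $B=\C[X]$ is factorial. Let $\de$ be the
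locally nilpotent derivation of $B$ generating the action, and let
$A=\ker\de$. We use two elementary facts [Fr, Ch.~1].
\begin{itemize}
\item Every divisor in $B$ of a nonzero element of $A$ lies in $A$. Hence
$A$ is factorial, a prime element $g$ of $A$ is prime in $B$, and
$gB\cap A=gA$.
\item There is $r\in B$ such that $f=\de r$ is a nonzero element of $A$.
For any such $r$, the ring $B[1/f]$ is a polynomial ring in $r$ over
$A[1/f]$.
\end{itemize}
Zariski's theorem [Za] says that the intersection of a normal affine
$\C$-domain with a subfield of its fraction field of transcendence degree
at most 2 over $\C$ is finitely generated. Thus $S={\rm Spec}\,A$ is a
normal affine surface.

As long as $\de B\subset gB$ for some prime $g\in A$, we replace $\de$ by
the locally nilpotent derivation $\de/g$. This process stops, does not
change $A$, and never applies to a free action. So we assume that there is
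no such $g$. We then {\em choose $r$ so that $f$ has the least possible
number of prime factors}, counted with multiplicity. Let $\Delta\subset S$
and $W\subset X$ be the zero sets of $f$. Then $(\pi,r)$ is an isomorphism
\begin{equation}
X\setminus W\simeq (S\setminus\Delta)\times\C .
\end{equation}

Until Section 5 we suppose that $f$ is not a unit and fix a prime factor
$g$ of $f$. Its zero sets $\G\subset S$ and $E\subset X$ are irreducible,
and $E$ dominates $\G$, since $\C[\G]=A/gA\subset B/gB=\C[E]$. Let $L$ be
the algebraic closure of $\C(\G)$ in $\C(E)$, and put $d=[L:\C(\G)]$. The
extension $L\supset\C(\G)$ defines a morphism $\theta:\bZ\to\bG$ of degree
$d$ between smooth projective curves. Let $\tG\subset\bG$ and $\tE$ be the
normalizations of $\G$ and $E$. The regular functions on the affine curve
$\theta^{-1}(\tG)$ are integral over $\C[\G]$, hence regular on $\tE$.
Therefore the morphism $\tE\to\tG$ induced by $\pi$ factors as
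\[
\tE\stackrel{\vartheta}{\longrightarrow}Z
\stackrel{\theta}{\longrightarrow}\tG ,
\]
where $Z:=\vartheta(\tE)$ is a Zariski open subset of $\theta^{-1}(\tG)$.

\stmt{Lemma 2.1.} {\em If $\pi(E)=\G$, then $d\ge2$.}

\pf The derivation of $\C(E)$ induced by $\de$ is nonzero, and it kills
$\C(\G)$ and $r|_E$. As $\C(E)$ has transcendence degree 1 over $\C(\G)$,
this forces $r|_E\in L$. Assume that $d=1$. Then
\begin{equation}
a=br+gh\quad\mbox{for some } a,b\in A,\ h\in B,\mbox{ with } b\notin gA .
\end{equation}
We claim that $a\in(b,g)A$. It is enough to check this in the local ring
of each point $s\in\G$ or, by faithful flatness, in the analytic local
ring $R$ of $S$ at $s$, which is a normal domain. The fiber $\pi^{-1}(s)$
is a nonempty proper closed subset of $E$, so its dimension is at most 1.
Hence some smooth surface germ $P\subset X$ meets it in exactly one point.
Then $P$ is finite over the germ $(S,s)$, so its local ring is a domain
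which is a finite extension of $R$. Restricting (2) to $P$ and taking the
trace down to $R$, we get $a\in(b,g)R$. This proves the claim.

Write $a\equiv bc$ modulo $gA$ with $c\in A$. By (2) the prime $g$ divides
$b(r-c)$ in $B$, so $r_1=(r-c)/g\in B$. But $\de r_1=f/g$, contrary to the
choice of $r$.\eop

\sect{3. Polynomiality of $\theta$.}
All homology and cohomology groups have integer coefficients. Let $C$ be a
nonempty Zariski open subset of a smooth projective curve $\bar C$. For
$\alpha\in H^1(C)={\rm Hom}(H_1(C),\Z)$ put
\[
\dv\alpha=\sum_{p\in\bar C}\alpha(\gamma_p)\,p ,
\]
where $\gamma_p$ is a small positive loop around $p$. We recall three
facts.
\begin{itemize}
\item[(a)] Every divisor of degree 0 supported on $\bar C\setminus C$ has
the form $\dv\alpha$. If $\dv\alpha=0$, then $\alpha$ extends to $\bar C$.
\item[(b)] The operation $\dv$ commutes with pull-back under nonconstant
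morphisms of curves, since these have the local form $z\mapsto z^e$.
\item[(c)] For a dominant morphism $Y\to C$, the map $H^1(C)\to H^1(Y)$ is
injective. Indeed, some locally closed curve in $Y$ is a finite unramified
cover of a Zariski open subset of $C$, so the image of $H_1(Y)$ has finite
index in $H_1(C)$.
\end{itemize}

We write $\bH_i$ for Borel--Moore homology, that is, the homology of
locally finite chains [Fu, \S19.1]. For a closed subvariety $T$ of a
variety $M$ there is an exact sequence
\[
\cdots\to\bH_{i+1}(M)\to\bH_{i+1}(M\setminus T)
\stackrel{\delta}{\longrightarrow}\bH_i(T)\to\bH_i(M)\to\cdots ,
\]
compatible with proper push-forward and with restriction to open sets. If
$M$ is smooth of dimension $n$, cap product with the fundamental class
$[M]$ identifies $H^i(M)$ with $\bH_{2n-i}(M)$. If moreover $T$ is a
smooth hypersurface, then $\delta$ becomes, up to a sign that will play no
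role, the residue map
\[
\Res:H^2(M\setminus T)\to H^3(M,M\setminus T)\simeq H^1(T).
\]
By naturality of the Thom isomorphism, $\Res$ commutes with pull-back
under holomorphic maps transversal to $T$.

Let $F$ be the finite set of points at which $S$ or $\Delta$ is singular.
It lies in $\Delta$ by (1). Put $\Delta^*=\Delta\setminus F$, let $W^*$ be
the smooth part of $\pi^{-1}(\Delta^*)$, and put
\[
\G^*=\G\cap\Delta^*,\qquad E^*=E\cap W^*,\qquad
Z^*=Z\cap\theta^{-1}(\G^*).
\]
We regard $\G^*$ and $E^*$ also as open subsets of $\tG$ and $\tE$. Since
$g\circ\pi$ generates the ideal of $E$, its differential is nonzero at
every point of $E^*$. The same holds for the other prime factors of $f$.
Hence {\em $\pi$ is transversal to $\Delta^*$ at every point of $W^*$.}

\stmt{Lemma 3.1.} {\em Let $H^3(X)=0$. For every $\alpha\in H^1(Z)$ there
is $\beta\in H^1(\G^*)$ such that

{\rm (i)} $\alpha=\theta^*\beta$ on $Z^*$;

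{\rm (ii)} for each $s\in\G$, the coefficients of $\dv\beta$ at the points
of $\tG$ lying over $s$ add up to zero.}

\pf Let $\xi\in\bH_3(W)$ be the push-forward of
$\vartheta^*\alpha\cap[\tE]$ under the finite morphism $\tE\to W$. Its
restriction to $W^*$, viewed in $H^1(W^*)$, equals $\vartheta^*\alpha$ on
$E^*$ and zero on the other components. Since $\bH_3(X)=H^3(X)=0$, we have
$\xi=\delta w$ for some $w\in\bH_4(X\setminus W)=H^2(X\setminus W)$. By
(1), $w=\pi^*u$ with $u\in H^2(S\setminus\Delta)$. Taking residues along
$\Delta^*$ and $W^*$, we get from transversality
\[
\pi^*\Res u=\Res w=\xi|_{W^*}.
\]
Let $\beta$ be the restriction of $\Res u$ to $\G^*$. On $E^*$ the last
formula reads $\vartheta^*\theta^*\beta=\vartheta^*\alpha$, which gives
(i) by (c). On the other components of $W^*$ it shows, again by (c), that
$\Res u$ vanishes on $\Delta^*\setminus\G^*$.

Finally, $\Res u\in\bH_1(\Delta^*)$ is the restriction of the class
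$\delta u\in\bH_1(\Delta)$, so its boundary in $\bH_0(F)$ is zero. Computed
on the normalization of $\Delta$, the coefficient of $s\in F\cap\G$ in this
boundary is, up to sign, the sum in (ii). For $s\notin F$ there is nothing
to prove.\eop

\stmt{Proposition 3.2.} {\em Let $H^3(X)=0$. Then $Z\simeq\C$,
$\tG\simeq\C$, and $\theta:Z\to\tG$ is a polynomial of degree $d\ge2$.}

\pf Fix $q\in\bZ$ with $\theta(q)\notin\tG$, so that $q\notin Z$. Suppose
that $p$ is another point of $\bZ\setminus Z$. By (a) there is
$\alpha\in H^1(Z)$ with $\dv\alpha=p-q$. Lemma 3.1 and (b) give
\[
p-q=\theta^*\dv\beta .
\]
The positive part of the right-hand side has degree divisible by $d$.
Hence $d=1$ and $\dv\beta=\theta(p)-\theta(q)$, and then Lemma 3.1 (ii)
shows that $\theta(p)\notin\tG$.

Thus, whether or not such points $p$ exist, no point of $\bZ\setminus Z$
lies over $\tG$. Therefore $\theta(Z)=\tG$ and $\pi(E)=\G$, and Lemma 2.1
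gives $d\ge2$. By the previous paragraph, $Z=\bZ\setminus\{q\}$.

Suppose that $\bZ$ has positive genus. Then there are
$\alpha_1,\alpha_2\in H^1(\bZ)$ with intersection number
$\alpha_1\cdot\alpha_2=1$. By Lemma 3.1, $\alpha_i=\theta^*\beta_i$ on
$Z^*$. As $\theta^*\dv\beta_i=\dv\alpha_i=0$, the class $\beta_i$ extends
to $\bG$, and $\alpha_i=\theta^*\beta_i$ on all of $\bZ$ by (c). Hence
\[
1=\alpha_1\cdot\alpha_2=d\,(\beta_1\cdot\beta_2),
\]
which is impossible. So $\bZ$, and with it $\bG$, is a projective line.
Each of $Z$ and $\tG=\theta(Z)$ is the complement of one point, and the
statement follows.\eop

\sect{4. Smoothness of $\theta$.}

\stmt{Proposition 4.1.} {\em If the action is free and $S$ is smooth, then
$\pi$ is a submersion and $\theta:Z\to\tG$ has no critical points.}

\pf By (1), $\pi$ is a submersion outside $W$. It is also a submersion at a
general point of each component of $W$, because there it is transversal to
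$\Delta^*$ and maps $W^*$ submersively to $\Delta^*$. So the critical set
of $\pi$ has codimension at least 2. On the other hand, the vector field
$\de$ has no zeros, so near any point of $X$ it equals $\de/\de z_3$ in
suitable holomorphic coordinates $z_1,z_2,z_3$. Then $\pi$ depends only on
$z_1,z_2$, and its critical set is locally the zero set of a single
Jacobian determinant. Having codimension at least 2, it is empty.

Consequently $X\times_S\tG$ is smooth over $\tG$. In particular it is a
smooth surface, and each of its components dominates $\tG$. Its projection
to $E$ is finite, and is an isomorphism over $\pi^{-1}(\G^*)$. Hence
$X\times_S\tG=\tE$, and $\theta\circ\vartheta:\tE\to\tG$ is a submersion.
Since $\vartheta(\tE)=Z$, the chain rule completes the proof.\eop

\sect{5. Main theorem.}
By the universal coefficient theorem, the hypothesis $H_2(X)=H_3(X)=0$ of
[Ka04, Th.~5.4] implies $H^3(X)=0$. So that theorem is contained in the
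following one.

\stmt{Theorem 5.1.} {\em Let $X$ be a smooth factorial affine threefold
with $H^3(X)=0$, and let $\pi:X\to S$ be the quotient morphism of a
nontrivial $\C_+$-action on $X$.

{\rm (i)} There is a closed curve $\Delta\subset S$, possibly empty, such
that $\pi^{-1}(S\setminus\Delta)\simeq(S\setminus\Delta)\times\C$ over
$S\setminus\Delta$ and every irreducible component $\G$ of $\Delta$ has
the following property. Its normalization $\tG$ and the associated curve
$Z$ are both isomorphic to $\C$, and $\theta:Z\to\tG$ has degree at
least~2.

{\rm (ii)} If the action is free and $S$ is smooth, then there is an
isomorphism $X\simeq S\times\C$ over $S$ under which the action becomes
$\lambda\cdot(s,t)=(s,t+\lambda)$.}

\pf Take $r$, $f$ and $\Delta$ as in Section 2. Statement (i) is formula
(1) together with Proposition 3.2, applied to each prime factor of $f$. A
polynomial of degree at least 2 has a critical point, so in case (ii)
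Proposition 4.1 shows that $f$ has no prime factors. Thus $f$ is a unit,
and $t=r/f$ satisfies $B=A[t]$ and $\de t=1$.\eop

{\bf Proof of Theorem 1.} Miyanishi's theorem [Miy] states that the
quotient of $\C^3$ by any nontrivial $\C_+$-action is isomorphic to
$\C^2$. Hence Theorem 5.1 (ii) applies, and coordinates $x,y$ on $S$
together with $t$ are the required coordinates on $\C^3$.\eop

{\bf Remark 5.2.} (1) A smooth contractible affine variety is factorial by
a result of Fujita (see [Ka94, Prop.~3.2]). Thus Theorem 5.1 (ii) covers
every free action with smooth quotient on a smooth contractible affine
threefold. Kaliman and Saveliev [KaSa] showed that for such threefolds the
quotient is always smooth.

(2) The hypothesis $H^3(X)=0$ is necessary for the conclusion of (ii),
because a smooth affine surface has the homotopy type of a CW complex of
dimension at most 2 [Mil, \S7].

\begin{center} REFERENCES \end{center}
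{\parindent=0pt \parskip=2pt

[ArMu] M. Artin, D. Mumford, {\em Some elementary examples of unirational
varieties which are not rational}, Proc. London Math. Soc. (3) {\bf 25}
(1972), 75--95.

[BEE] M. A. Barkatou, H. El Houari, M. El Kahoui, {\em Triangulable
locally nilpotent derivations in dimension three}, arXiv:0705.2492.

[Bo] P. Bonnet, {\em Surjectivity of quotient maps for algebraic
$(\C,+)$-actions and polynomial maps with contractible fibers}, Transform.
Groups {\bf 7} (2002), 3--14.

[Da] D. Daigle, {\em On some properties of locally nilpotent derivations},
J. Pure Appl. Algebra {\bf 114} (1997), 221--230.

[DaKa] D. Daigle, S. Kaliman, {\em A note on locally nilpotent derivations
and variables of $k[X,Y,Z]$}, Canad. Math. Bull. {\bf 52} (2009),
535--543.

[Fr] G. Freudenburg, {\em Algebraic Theory of Locally Nilpotent
Derivations}, Encyclopaedia Math. Sci. {\bf 136}, Springer, Berlin, 2006.

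[Fu] W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, Berlin,
1998.

[Ka94] S. Kaliman, {\em Exotic analytic structures and Eisenman intrinsic
measures}, Israel J. Math. {\bf 88} (1994), 411--423.

[Ka02] S. Kaliman, {\em Polynomials with general $\C^2$-fibers are
variables}, Pacific J. Math. {\bf 203} (2002), 161--190.

[Ka04] S. Kaliman, {\em Free $\C_+$-actions on $\C^3$ are translations},
Invent. Math. {\bf 156} (2004), 163--173. Statement numbers refer to the
preprint arXiv:math/0207156.

[Ka18] S. Kaliman, {\em Proper $G_a$-actions on $\C^4$ preserving a
coordinate}, Algebra Number Theory {\bf 12} (2018), 227--258.

[KaSa] S. Kaliman, N. Saveliev, {\em $\C_+$-actions on contractible
threefolds}, Michigan Math. J. {\bf 52} (2004), 619--625.

[Mil] J. Milnor, {\em Morse Theory}, Princeton Univ. Press, Princeton, NJ,
1963.

[Miy] M. Miyanishi, {\em Regular subrings of a polynomial ring}, Osaka J.
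Math. {\bf 17} (1980), 329--338; {\em Normal affine subalgebras of a
polynomial ring}, in ``Algebraic and Topological Theories'', Kinokuniya,
Tokyo, 1986, 37--51.

[Re] R. Rentschler, {\em Op\'erations du groupe additif sur le plan
affine}, C. R. Acad. Sci. Paris {\bf 267} (1968), 384--387.

[Wi] J. Winkelmann, {\em On free holomorphic $\C$-actions on $\C^n$ and
homogeneous Stein manifolds}, Math. Ann. {\bf 286} (1990), 593--612.

[Za] O. Zariski, {\em Interpr\'etations alg\'ebrico-g\'eom\'etriques du
quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. {\bf 78} (1954),
155--168.
\par}

\end{document}
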